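\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Trend Filtering on Lattices under Arbitrary Heteroskedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an exponential family the variance moves with the signal, yet existing risk
bounds for trend filtering on lattices are known to be sharp only when the noise
levels are comparable across sites. We determine the minimax risk over trend
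filtering classes for every variance profile, every pattern of missing sites,
every order and dimension, and every monotone norm of the error, up to a factor
$\exp(c\sqrt{\log n})$. The risk is the size of the largest signal that can be
assembled from disjoint, individually undetectable bumps. One convex program
attains it for all radii and all losses at once. We also show that the penalized
MLE is locally minimax in Hellinger loss under strong heteroskedasticity, and we
find the minimax exponents for families whose variance grows like a power, at
most two, of the mean. For unbounded Poisson images of bounded variation the rate
is $n^{-1/3}$, against $n^{-1/2}$ in Gaussian noise.
\end{abstract}

\section{Introduction}

Counts, proportions and squared residuals recorded on a grid are commonly
described by independent observations $y_i$ with densities proportional to
$\exp\{y_i\theta_i-\psi(\theta_i)\}$. Trend filtering estimates the means
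$\beta_i=\psi'(\theta_i)$, or the natural parameters $\theta_i$, under a bound on
their discrete derivatives. \citet{SBSM} developed this method for general
exponential families and identified its main obstacle: the variances
$\psi''(\theta_i)$ may differ by orders of magnitude across the lattice. Under
such \emph{strong heteroskedasticity} they give upper bounds in terms of global
norms of the noise levels, together with one example in which no estimator is
consistent. They leave the optimal rates open.

We answer the underlying question. Given the noise level at each site, how well
can the signal be estimated, and by what method? We put no condition on the size
or arrangement of the noise levels. Infinite noise means that a site is
unobserved, so the question includes regression on an arbitrary subset of the
lattice.

The difficulty is that the noise and the loss weight the sites differently.
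Suppose accurate measurements lie along a curve, such as a satellite track. A
standard bump placed on the curve is easy to detect, but a bump that changes sign
across the curve may be invisible. The risk thus depends on the geometry of the
informative sites at all scales, and averages of the variances do not determine it.

\paragraph{Notation.}
The lattice is $[N]^d$ and $n=N^d$. Let $\Delta_a$ be the forward difference
along axis $a$, let $D$ stack $\Delta_1^{k+1},\dots,\Delta_d^{k+1}$, and put
$\alpha=(k+1)/d$. The canonical scaling is $\|D\beta\|_1\le n^{1-\alpha}$. A
\emph{box} is a product of intervals in the lattice, and a \emph{polynomial} has
degree at most $k$ in each coordinate. Products and quotients of vectors are
entrywise, with $x/\infty=0$. A seminorm is \emph{monotone} if $|x_i|\le|x_i'|$
for all $i$ implies $\|x\|\le\|x'\|$. Examples are all weighted $\ell_q$ norms,
the largest error in a region, and the error at one site. Sums
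$(\sum a_j^p)^{1/p}$ are maxima when $p=\infty$.

The letter $c$ denotes a large constant that may change between appearances. It
depends only on $k,d$ and the constants $K,\delta,\gamma$ in our assumptions, as
do the constants in $\lesssim$ and $\asymp$. We assume $n\ge c$ throughout.

\subsection{Model and estimators}

Fix noise levels $\nu\in(0,\infty]^n$, a center $\beta^0\in\R^n$, half-widths
$\rho\in(0,\infty]^n$ and $p\in[1,\infty]$. Sites with $\nu_i=\infty$ are
unobserved. We study the class
\[
 \cB(C_n)=\{\beta:\ \|D\beta\|_p\le C_n,\ \|(\beta-\beta^0)/\rho\|_\infty\le1\}.
\]
For $p=1$ and $\rho=\infty$ this is the Kronecker total variation class. The
choices $p=2$ and $p=\infty$ give discrete Sobolev and H\"older classes. Finite
$\rho$ is needed when the variance depends on the mean, because prescribing the
noise level then restricts the mean.

\paragraph{Multiscale trend filter.}
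Theorem~\ref{thm:dec} constructs a finite set $\cT$ of contrasts in the Euclidean
unit ball. It depends on $(\nu,\rho)$, but not on $C_n$, the loss or the data.
For $t\in\cT$, put $\bar t_i=t_i$ if $\nu_i<\infty$ and $|t_i|\nu_i\le\rho_i$, and
$\bar t_i=0$ otherwise. Define
\begin{gather}
 Z(\beta)=\max_{t\in\cT}|\ip{\bar t}{(y-\beta)/\nu}|,\notag\\
 \hat\beta\in\argmin\big\{\|D\beta\|_p:\ Z(\beta)\le\log(4n|\cT|),\
 \|(\beta-\beta^0)/\rho\|_\infty\le1\big\},\label{eq:ms}
\end{gather}
with $\hat\beta=\beta^0$ if the program is infeasible. For $p=1$ this is a linear
program. When the radius is known we also use
$\tilde\beta\in\argmin\{Z(\beta):\beta\in\cB(C_n)\}$.

\paragraph{Penalized MLE and Mean Trend Filter.}
We also revisit two estimators of \citet{SBSM}. After rescaling $\lambda$, they
minimize, respectively,
\begin{align}
 &\textstyle\sum_i\{\psi(\theta_i)-y_i\theta_i\}+\lambda\|D\theta\|_1,\label{eq:mle}\\
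 &\tfrac12\|y-\beta\|_2^2+\lambda\|D\beta\|_1.\label{eq:mtf}
\end{align}

\subsection{Properties of exponential families}

The $y_i$ are independent, and the law of $y_i$ is determined by $i$ and its mean
$\beta_i$. Our main upper bound uses the first condition below and our main lower
bound uses the second. Both concern observed sites only, and $K\ge1$.
\begin{itemize}
\item[(U)] If $|\beta_i-\beta_i^0|\le\rho_i$, then
$Ee^{s(y_i-\beta_i)}\le e^{s^2\nu_i^2/2}$ for
$|s|\le(\nu_i\wedge\rho_i)/\nu_i^2$.
\item[(L)] If two means $b,b'$ are within $(\nu_i\wedge\rho_i)/2$ of $\beta_i^0$,
the Kullback--Leibler (KL) divergence between the corresponding laws of $y_i$ is
at most $K(b-b')^2/\nu_i^2$.
\end{itemize}
For exponential families it is enough that $\nu_i^2$ be the variance up to a
constant.

\begin{lemma}\label{lem:ef}
Let $y_i$ follow a natural exponential family, possibly depending on $i$, with
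variance function $V_i$. Suppose every $b$ within $2\rho_i$ of $\beta_i^0$ is
interior to the mean domain and satisfies $\nu_i^2/K\le V_i(b)\le\nu_i^2$. Then
\emph{(U)} and \emph{(L)} hold.
\end{lemma}

By continuity, every nondegenerate family meets this hypothesis around every
interior $\beta^0$, with $K=2$ and suitable $\nu,\rho$. For Gaussian noise we may
take $\rho=\infty$. For Poisson and Gamma data we may take $\rho=\beta^0/4$ and
$K=9$, however large or small the means are.

\subsection{Summary of our contributions}

\begin{enumerate}
\item We determine the minimax risk over $\cB(C_n)$, up to $n^{o(1)}$, for every
noise profile and every monotone loss. The estimator \eqref{eq:ms} attains it
without knowing the radius or the loss (Theorem~\ref{thm:main}). The key step is
a deterministic decomposition into bumps (Theorem~\ref{thm:dec}).
\item For Poisson data the noise profile need not be known
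(Corollary~\ref{cor:pois}). Neither ordinary nor inverse-variance weighted trend
filtering can replace \eqref{eq:ms} (Proposition~\ref{prop:fail}).
\item When the natural parameter is smooth, we express the local minimax Hellinger
risk through a count of dyadic cells, and show that the penalized MLE attains it
up to logarithmic factors (Theorem~\ref{thm:mle}).
\item We find the minimax exponent for unbounded means when the variance grows
like $\beta^\gamma$ with $0\le\gamma\le2$, for all $k$ and $d$
(Theorem~\ref{thm:power}).
\end{enumerate}

\subsection{Overview of theoretical contributions}

Put $|u|_*=\|u/\nu\|_2\vee\|u/\rho\|_\infty$. A perturbation with $|u|_*\le1$
cannot be reliably detected. Let $\cH(C_n)$ consist of all sums $u_1+\dots+u_m$,
with $m$ arbitrary, in which the $u_j$ are supported in pairwise disjoint boxes
and
\[
 \max_j|u_j|_*\le1,\qquad \Big(\sum_j\|Du_j\|_p^p\Big)^{1/p}\le C_n .
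\]
Given a monotone seminorm, define the \emph{bump width}
\[
 \omega(C_n)=\sup\{\|u\|:u\in\cH(C_n)\}.
\]
Assouad's method \citep[Chapter~2]{Tsy} shows that the risk is at least of order
$\omega(C_n)$. Our main result is that this bound is always attained, up to
$n^{o(1)}$. This is false for general convex classes. In a generic subspace of
dimension $n/3$, no two nonzero vectors have disjoint supports. In unit noise its
Euclidean bump width is therefore $1$, whereas the minimax error is of order
$\sqrt n$.

Table~\ref{tab} gives three cases of the explicit rates in
Theorem~\ref{thm:power}. The familiar elbow at $\alpha=1/2$ moves once the
variance grows with the mean.

\begin{table}[h]
\centering
\caption{\label{tab}Minimax mean squared error (MSE) under canonical scaling,
for signals that are bounded only on average. Logarithmic factors are omitted.}
\begin{tabular}{lccc}
\toprule
Family & Elbow in $\alpha$ & Below the elbow & Above the elbow\\
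\midrule
Gaussian (known) & $1/2$ & $n^{-\alpha}$ & $n^{-2\alpha/(2\alpha+1)}$\\
Poisson & $1/\sqrt2$ & $n^{-2\alpha^2/(1+\alpha)}$ & $n^{-2\alpha/(2\alpha+1)}$\\
Gamma, negative binomial & $(1+\sqrt5)/4$ & $n^{1-2\alpha}$ if $\alpha>1/2$,
 & $n^{-2\alpha/(2\alpha+1)}$\\
 & & no consistency otherwise & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

The homoskedastic theory on lattices was developed by \citet{WSST}, \citet{HR} and
\citet{SWHT}, among others. The last paper leaves a theory for scattered designs
to future work. \citet{CG} and \citet{TZ} obtain pointwise results for $k=0$, and
\citet{BC} give Hellinger bounds for robust estimators in exponential families.

Several minimax results allow irregular designs. \citet{Don} treats a single
linear functional over any convex class, and Lemma~\ref{lem:dual} is a
vector-valued use of his duality. \citet{JN} prove near-optimality of polyhedral
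estimates over sets described by quadratic constraints, which excludes total
variation balls. \citet{LZ} allows an arbitrary design over an $\ell_1$ ball, with
the loss given by the same norm as the likelihood. Work on covariate shift, such as
\citet{KM} and \citet{SZ}, separates the design from the loss for H\"older
smoothness at most one. To our knowledge, the risk over trend filtering classes
with unrelated noise and loss weights had not been determined.

Minimizing roughness under multiscale constraints is due to Nemirovski
\citep[see][]{Nem}; see \citet{dALM} for total variation. Simultaneous
near-optimality for many losses goes back to \citet{DJKP} in white noise. Our
contribution to this line is the construction of contrasts for an arbitrary
profile, and the proof that they suffice. The noiseless version of our problem is
the Sobolev extension problem, solved for $p>d$ by \citet{FIL} and, with weights,
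by \citet{Dra}. We borrow the gluing of local solutions from that literature. In
place of its induction we use duality, which covers $p=1$ at the price of a
growing factor.

Sections~\ref{sec:mle} and \ref{sec:mtf} use the partitions of \citet{BS}, the
bases of \citet{Alp}, the projection argument of \citet{WSST} and the removal of
high-leverage points from \citet{DV}. Slower rates caused by unboundedness were
found in density estimation by \citet{Bir} and \citet{Sart}. The Poisson row of
Table~\ref{tab} is a lattice relative of their results.

\section{Minimax risk for an arbitrary noise profile}

\subsection{Error bounds for the multiscale trend filter}

The set $\cT$ depends on an integer $B\ge2$, the ratio between successive scales.
Unless stated otherwise, $B=\lceil e^{\sqrt{\log n}}\rceil$.

\begin{theorem}\label{thm:main}
Assume \emph{(U)} and \emph{(L)}, and let $\kappa_n=\exp(c\sqrt{\log n})$. Let
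$C_n\in[2^{-n},2^n]$ satisfy $C_n\ge2\|D\beta^0\|_p$.
\begin{enumerate}
\item[(a)] For every monotone seminorm, with the infimum over all estimators,
\[
 \frac{\omega(C_n)}{c}\le\inf_{\check\beta}\sup_{\beta\in\cB(C_n)}E\|\check\beta-\beta\|
 \le\sup_{\beta\in\cB(C_n)}\big(E\|\tilde\beta-\beta\|^2\big)^{1/2}
 \le\kappa_n\,\omega(C_n).
\]
\item[(b)] For every $\beta\in\cB(C_n)$, with probability at least $1-1/n$, the
estimator \eqref{eq:ms} satisfies
\[
 \|\hat\beta-\beta\|\le\kappa_n\,\omega(C_n)
\]
for all monotone seminorms simultaneously. Conversely, if $\omega(C_n)<\infty$,
every estimator has error at least $\omega(C_n)/c$ with probability at least $1/8$
at some $\beta\in\cB(C_n)$.
\item[(c)] If instead $B=\lceil(\log n)^{1/d}\rceil$, then $|\cT|\le n^c$, and
\emph{(a)} and \emph{(b)} hold with $\kappa_n=n^{c/\log\log n}$.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{app:main} and \ref{app:low}. The constants do not
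depend on $\nu$, $\rho$ or the loss. Some growing factor is necessary: with unit
Gaussian noise, $\rho=\infty$, $C_n=2^n$ and the maximum norm, the bump width is
$1$ and the risk is of order $\sqrt{\log n}$.

The upper bounds rest on the following statement. A smooth vector that passes all
the tests in $\cT$ is a sum of a few multiples of members of $\cH(C_n)$.

\begin{theorem}\label{thm:dec}
Let $B\ge2$ and $J=\lceil\log N/\log B\rceil$. For all $\nu,\rho\in(0,\infty]^n$
and $p\in[1,\infty]$ there is a subset $\cT$ of the Euclidean unit ball, with
$|\cT|\le n^3e^{cB^d}$, having the following property. If $C_n\in[2^{-n},2^n]$ and
\[
 \|Dh\|_p\le C_n,\qquad\|h/\rho\|_\infty\le1,\qquad
 \max_{t\in\cT}|\ip{t}{h/\nu}|\le1,
\]
then $h$ is a sum of at most $2^dJ$ members of $c^J\,\cH(C_n)$.
\end{theorem}

The proof, in Appendix~\ref{app:dec}, works from coarse to fine scales. By
duality, a vector that passes finitely many tests has the same local polynomial
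fits as some undetectable vector. After subtracting that vector the fits vanish,
so the remainder can be cut into smaller pieces while its roughness grows only by
a constant factor. We then repeat on each piece. A large $B$ reduces the number of
rounds and increases the number of tests, and balancing the two gives $\kappa_n$.

\subsection{Special cases}

\paragraph{Arbitrary designs and covariate shift.}
Suppose $n_i\ge0$ measurements with standard Gaussian errors are taken at site $i$,
and the error is measured in $L^q(\mu)$ for a measure $\mu$ on the lattice and
$1\le q\le\infty$. Theorem~\ref{thm:main} applies with $\nu_i=n_i^{-1/2}$,
$\beta^0=0$ and $\rho=\infty$. A single estimator is thus nearly minimax for all
target measures $\mu$ and all $q$, even when $\mu$ charges unobserved sites.

\paragraph{Poisson data with unknown variances.}
Sample splitting by thinning \citep[see][]{NDGW} removes the need to know $\nu$.

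\begin{corollary}\label{cor:pois}
Let $x_i\sim\mathrm{Poisson}(a_i\beta_i^*)$ be independent, with known exposures
$a_i>0$. Let $\omega^*$ be the bump width for
$\nu_i^*=(1\vee a_i\beta_i^*)^{1/2}/a_i$ and $\rho=\infty$. There is an estimator,
using only the counts and exposures, such that for every $\beta^*\ge0$, with
probability at least $1-2/n$,
\[
 \|\hat\beta-\beta^*\|\le e^{c\sqrt{\log n}}\,\omega^*(C_n)
\]
for all monotone seminorms and all $C_n\in[2^{-n},2^n]$ with
$C_n\ge2\|D\beta^*\|_p$. If all $a_i\beta_i^*\ge1$, the minimax risk over
$\{\beta:\|D\beta\|_p\le C_n,\ |\beta_i-\beta_i^*|\le\nu_i^*/2\ \forall i\}$ is at
least $\omega^*(C_n)/c$.
\end{corollary}

\paragraph{Least squares is not enough.}
The two obvious alternatives to \eqref{eq:ms} can lose a power of $n$.

\begin{proposition}\label{prop:fail}
Take $k=0$, the class $\{\|D\beta\|_1\le n^{1-\alpha}\}$, and Gaussian noise with
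standard deviations $\nu$.
\begin{enumerate}
\item[(a)] Let $d=1$, $\nu_1=n$ and $\nu_i=1$ for $i>1$. The minimax MSE is at most
$n^{-2/3}\log^cn$, while \eqref{eq:mtf} has MSE at least $1$ for every $\lambda$.
\item[(b)] Let $d=2$, with $\nu_i=1$ on the left half of the lattice and
$\nu_i=n^{-1/6}$ on the right half. The minimax MSE is at most $n^{-1/2}\log^cn$.
For every fixed $\lambda$, the minimizer of
$\frac12\|(y-\beta)/\nu\|_2^2+\lambda\|D\beta\|_1$ has worst-case MSE at least
$n^{-1/3}/c$.
\end{enumerate}
\end{proposition}

\section{Penalized MLE}\label{sec:mle}

We now place the smoothness on the natural parameter. We measure error by
$\mathrm H^2(\theta,\theta')=\sum_i\int(\sqrt{p_{\theta_i}}-\sqrt{p_{\theta_i'}})^2$,
where $p_\theta$ is the density. This loss weights the sites as the likelihood
does, and for that reason a single penalty suffices.

Fix $\theta^0$ and put $w_i=\psi''(\theta_i^0)$. Assume that for some
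$\delta\in(0,1]$,
\begin{equation}\label{eq:reg}
 w_i/2\le\psi''(\theta)\le2w_i\quad\text{whenever }
 \sqrt{w_i}\,|\theta-\theta_i^0|\le2\delta .
\end{equation}
With a fixed $\delta$, this holds at every $\theta^0$ for the Gaussian and Gamma
families, and for Poisson means at least one. It imposes no upper bound on the
variances. Let
\[
 \Theta(C_n)=\{\theta:\ \|D\theta\|_1\le C_n,\
 \|\sqrt w\,(\theta-\theta^0)\|_\infty\le\delta\}.
\]
The \emph{dyadic cells} are obtained from $[N]^d$ by repeatedly halving all sides
of length at least two, as evenly as possible. With $w(Q)=\sum_{i\in Q}w_i$, define
\[
 m(\tau)=1+\#\big\{\text{dyadic }Q:\ \sqrt{w(Q)}\,|Q|^{\alpha-1}>\tau\big\},\qquad
 \cR=\inf_{\tau>0}\{m(\tau)+\tau C_n\}.
\]

\begin{theorem}\label{thm:mle}
Assume \eqref{eq:reg}, $C_n>0$ and $C_n\ge2\|D\theta^0\|_1$. Choose $\tau$ with
$m(\tau)+\tau C_n\le2\cR$, and set $\lambda=c\tau\log^2n$. Let $\hat\theta$ bring
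\eqref{eq:mle} within $1$ of its infimum. With
$L=\log(n\max_iw_i/\min_iw_i)$,
\[
 \frac{\cR}{c\log n}\le\inf_{\check\theta}\sup_{\theta\in\Theta(C_n)}
 E\,\mathrm H^2(\theta,\check\theta)
 \le\sup_{\theta\in\Theta(C_n)}E\,\mathrm H^2(\theta,\hat\theta)\le cL^5\,\cR .
\]
\end{theorem}

The estimator is unconstrained, has no null space penalty, and depends on
$\theta^0$ only through $\lambda$. The proof is in Appendices~\ref{app:mle} and
\ref{app:lowmle}.

Consider the strongly heteroskedastic example of \citet{SBSM}. The data are
exponential, $k=0$ and $d\ge2$, with $\theta^0_i=-n^{-a}$ at one site and
$\theta^0_i=-n^{1-1/d}$ elsewhere. Their bound on the KL loss per site is
$n^{a-1/d}$ up to logarithms, which diverges for $a>1/d$. At $\tau=n^{1/d-1}$, only
cells containing the exceptional site are counted, so $\cR\lesssim\log n$ under
canonical scaling. The Hellinger risk per site is therefore $O(n^{-1}\log^6n)$ for
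every fixed $a>0$.

\section{Error bounds for the Mean Trend Filter}\label{sec:mtf}

Finally, we let the signal choose the noise profile. Consider a natural
exponential family whose mean domain contains $[1,\infty)$, and suppose that for
some $\gamma\in[0,2]$,
\begin{equation}\label{eq:power}
 E\exp\Big\{\frac{|y-b|}{K(1+|b|)^{\gamma/2}}\Big\}\le2\ \text{ at every mean }b,
 \qquad V(b)\ge b^\gamma/K\ \text{ for }b\ge1.
\end{equation}
This covers the Gaussian ($\gamma=0$), Poisson ($\gamma=1$), compound Poisson
Tweedie ($1<\gamma<2$), and Gamma and negative binomial ($\gamma=2$) families. Let
$\mathcal M$ be the set of mean vectors with $\|D\beta\|_1\le n^{1-\alpha}$ and
$\|\beta\|_1\le5n$. The second constraint fixes the average level, and the value
$5$ is chosen for convenience.

\begin{theorem}\label{thm:power}
Assume \eqref{eq:power}, and put
\[
 \zeta=\gamma(1-\alpha)_+,\qquad
 r=\min\Big\{\frac{2\alpha}{2\alpha+1},\ \frac{2\alpha(1-\zeta)}{2-\zeta}\Big\}.
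\]
If $\zeta\ge1$, the minimax MSE over $\mathcal M$ is at least $1/c$. If $\zeta<1$,
then
\[
 \frac{n^{-r}}{c}\le\inf_{\check\beta}\sup_{\beta\in\mathcal M}
 \frac1nE\|\check\beta-\beta\|_2^2\le n^{-r}\log^cn,
\]
and the Mean Trend Filter \eqref{eq:mtf} with $\lambda=n^{\alpha-r}\log^4n$ attains
the upper bound.
\end{theorem}

The proof is in Appendices~\ref{app:power} and \ref{app:lowpower}. Below the elbow,
the hardest signals spend part of their roughness on a high plateau, where the
noise is large, and the rest on spikes hidden in that noise. The inconsistent
example of \citet{SBSM} corresponds to the boundary point $\gamma=2$, $\alpha=1/2$.

\section{Discussion}

For trend filtering classes, disjoint undetectable bumps account for the minimax
risk under any noise profile and any monotone loss. Several questions remain. We
do not know whether $\kappa_n$ can be reduced to a power of $\log n$. The program
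\eqref{eq:ms} can be given polynomial size, but we have not designed a practical
way to build its contrasts. Outside the Poisson case, Theorem~\ref{thm:main}
requires the variances to be known up to constant factors. For smooth natural
parameters we treat only Hellinger loss, which is weaker than KL loss, and
\eqref{eq:reg} excludes very low counts.

\appendix

\section{Proofs for preliminary results}

\subsection{Proof of Lemma~\ref{lem:ef}}

Within $2\rho_i$ of $\beta_i^0$ we have $d\theta/db=1/V_i(b)\ge\nu_i^{-2}$. Start
from a mean within $\rho_i$ of $\beta_i^0$ and move the natural parameter by
$|s|\le\rho_i/\nu_i^2$. The mean stays within $2\rho_i$ of $\beta_i^0$, so
$\psi''\le\nu_i^2$ along the way. Hence
$\psi(\theta+s)-\psi(\theta)-s\psi'(\theta)\le s^2\nu_i^2/2$, which gives (U). The
KL divergence from mean $b$ to mean $b'$ is $\int_b^{b'}(x-b)V_i(x)^{-1}dx$, which
gives (L). Note that (L) uses only the lower bound on $V_i$ between $b$ and $b'$.
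\qed

\subsection{Polynomials and cutoffs}

For a box $Q$, let $\pi_Q$ be the Euclidean projection of $\R^Q$ onto the
polynomials. We write $\|Dh\|_{p,Q}$ for the norm over those rows of $D$ that
involve only sites of $Q$.

Fix a smooth $\varphi:\R\to[0,1]$ that vanishes outside $(-1,1)$ and satisfies
$\sum_{z\in\mathbb Z}\varphi(\cdot-z)=1$. The \emph{cutoffs at scale $\ell$} are
the nonzero vectors among
\[
 \chi(i)=\prod_{a=1}^d\varphi(i_a/\ell-z_a),\qquad z\in\mathbb Z^d.
\]
They sum to one, and $\chi$ is supported in the box
$Q_\chi=\{i:\max_a|i_a/\ell-z_a|<1\}$. Each site lies in at most $2^d$ of these
boxes. Boxes with distinct indices $z$ that agree modulo $2$ are disjoint.

\begin{lemma}\label{lem:poly}
Let $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] A polynomial $P$ on a box $Q$ satisfies
$\|P\|_\infty\le c|Q|^{-1/p}\|P\|_p$.
\item[(b)] If the sides of $Q$ are at most $\ell$, then
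$\|h-\pi_Qh\|_{p,Q}\le c\ell^{k+1}\|Dh\|_{p,Q}$.
\item[(c)] The cutoffs at an integer scale $1\le\ell\le N$ satisfy
\[
 \Big(\sum_\chi\|D(\chi h)\|_p^p\Big)^{1/p}\le c\big(\|Dh\|_p+\ell^{-k-1}\|h\|_p\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $m$ consecutive integers, a univariate polynomial satisfies
\begin{equation}\label{eq:markov}
 \|P\|_\infty\le cm^{-1}\|P\|_1,\qquad
 \|\Delta^sP\|_\infty\le cm^{-s}\|P\|_\infty\quad(0\le s\le k+1).
\end{equation}
This is trivial for bounded $m$. For large $m$, rescale to $[0,1]$. There all norms
on polynomials are equivalent, and the Riemann sum for $\int|P|$ has error at most
$c\sup|P|/m$. Applying the first inequality along each axis, followed by H\"older's
inequality, gives (a). By (a) with $p=2$, the entries of $\pi_Q$ are at most
$c/|Q|$, so $\pi_Q$ has norm at most $c$ on every $\ell_p$.

Next, on $m$ consecutive integers write $h=P+e$, where $P$ interpolates the first
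$m\wedge(k+1)$ values. For $s\le k$, the vector $\Delta^se$ starts at zero and is
the cumulative sum of $\Delta^{s+1}e$. Therefore
\begin{equation}\label{eq:taylor}
 \|\Delta^se\|_p\le m^{k+1-s}\|\Delta^{k+1}h\|_p\qquad(0\le s\le k+1).
\end{equation}
Taking $s=0$ and using the boundedness of $\pi_Q$ proves (b) for $d=1$. In general
$\pi_Q=\pi_1\cdots\pi_d$, where $\pi_a$ acts along axis $a$, and (b) follows from
$I-\pi_Q=\sum_a\pi_1\cdots\pi_{a-1}(I-\pi_a)$.

For (c), we have $|\Delta_a^s\chi|\le c\ell^{-s}$, and each row of $D$ meets at
most $c$ of the boxes $Q_\chi$. By the product rule for differences, the left side
is at most $c\sum_a\sum_{s=0}^{k+1}\ell^{s-k-1}\|\Delta_a^sh\|_p$. Cover each line
parallel to axis $a$ by intervals of $m=N\wedge(2\ell+2k+2)\asymp\ell$ sites, with
bounded overlap, so that any $k+2$ consecutive sites lie in one interval. On each
interval, \eqref{eq:markov} and \eqref{eq:taylor} give
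\[
 \ell^s\|\Delta^sh\|_p\le c\|P\|_p+c\ell^{k+1}\|\Delta^{k+1}h\|_p
 \le c\|h\|_p+c\ell^{k+1}\|\Delta^{k+1}h\|_p .
\]
Summing $p$th powers over intervals and lines proves (c).
\end{proof}

\subsection{A multiscale basis}

The dyadic cells form a tree with at most $c\log n$ generations. Within a
generation, all side lengths agree up to a factor two. For a cell $Q$ with more
than one site, let $\mathcal V_Q$ be an orthonormal basis of the vectors that are
supported on $Q$, polynomial on each child of $Q$, and orthogonal to the
polynomials on $Q$. Then $|\mathcal V_Q|\le c$. Together with an orthonormal basis
$\mathcal V_0$ of the global polynomials, these vectors form an orthonormal basis
of $\R^n$. For $v\in\mathcal V_Q$ we have $\ip vh=\ip v{h-\pi_Qh}$, so
Lemma~\ref{lem:poly}(a,b) gives
\begin{equation}\label{eq:basis}
 \|v\|_\infty\le c|Q|^{-1/2},\qquad
 |\ip vh|\le c|Q|^{\alpha-1/2}\|Dh\|_{1,Q}.
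\end{equation}
Also $\|v\|_\infty\le cn^{-1/2}$ for $v\in\mathcal V_0$, and
$\sum_Q\|Dh\|_{1,Q}\le c\log n\,\|Dh\|_1$.

\section{Proofs of upper bounds}

\subsection{Proof of Theorem~\ref{thm:dec}}\label{app:dec}

We begin with the duality step. The number of tests in it depends on the rank of
$S$ and not on the dimension of $X$.

\begin{lemma}\label{lem:dual}
Let $X$ be a subspace of $\R^n$, let $S$ be a linear map on $X$ of rank at most $M$,
and let $R>0$. There is a set $\cT_0$ of at most $5^M$ vectors in the Euclidean unit
ball such that, for every $x\in X$, some $u\in X$ satisfies $Su=Sx$ and
\[
 |u|_*\vee\frac{\|Du\|_p}{R}\le
 2\Big(\max_{t\in\cT_0}|\ip t{x/\nu}|+\|x/\rho\|_\infty+\frac{\|Dx\|_p}{R}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma u=(u/\nu,\,u/\rho,\,Du/R)$, and norm the target space by the maximum of
the $\ell_2$, $\ell_\infty$ and $\ell_p$ norms of its three components. Define the
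seminorm
\[
 q(x)=\min\{\|\Gamma u\|:u\in X,\ Su=Sx\}.
\]
The minimum is attained, being the distance from the origin to an affine subspace
of a finite-dimensional normed space.

Let $F$ be the set of linear functionals $f$ on $X$ with $|f|\le q$. It is compact,
convex and symmetric, and $q=\max_{f\in F}f$. Its members vanish on $\ker S$, so its
dimension is at most $M$. By the usual volume comparison there is $F_0\subset F$
with $|F_0|\le5^M$ and $F\subset F_0+\frac12F$. Thus $q\le\max_{F_0}f+q/2$, that is,
$q\le2\max_{F_0}f$.

Each $f\in F_0$ satisfies $|f(x)|\le\|\Gamma x\|$. By the Hahn--Banach theorem,
\[
 f(x)=\ip t{x/\nu}+\ip{t'}{x/\rho}+\ip{t''}{Dx}/R\qquad(x\in X),
\]
where $t,t',t''$ have norm at most one in the duals of $\ell_2,\ell_\infty,\ell_p$
respectively. Let $\cT_0$ contain one such $t$ for each $f\in F_0$.
\end{proof}

\paragraph{Scales.}
Put $\ell_j=B^{J-j}$ for $0\le j\le J$, so that $\ell_0\ge N>\ell_1$ and $\ell_J=1$.
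At level $0$ use the single cutoff $\chi\equiv1$, with $Q_\chi=[N]^d$. At level
$1\le j<J$ use the cutoffs at scale $\ell_j$. Each level has at most $2^dn$ cutoffs.

For $1\le j\le J$, partition the lattice into boxes with sides between $\ell_j$ and
$2\ell_j$, using single sites when $j=J$. Let $\Pi_j$ apply $\pi_Q$ on each box $Q$
of this partition. In particular $\Pi_J=I$.

\paragraph{Contrasts.}
For a cutoff $\chi$ of level $j$, let $X_\chi$ be the space of vectors supported in
$Q_\chi$. This box meets at most $(2B+2)^d$ boxes of partition $j+1$, so $\Pi_{j+1}$
has rank at most $cB^d$ on $X_\chi$. For each
$R\in\mathcal G=\{2^s:s\in\mathbb Z,\ -2n\le s\le n\}$, apply Lemma~\ref{lem:dual} to
$(X_\chi,\Pi_{j+1},R)$ and call the resulting set $\cT_{\chi,R}$. Define
\[
 \cT=\{\chi t:\ \chi\text{ a cutoff of level }0,\dots,J-1,\ R\in\mathcal G,\
 t\in\cT_{\chi,R}\}.
\]
These vectors lie in the unit ball, and
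$|\cT|\le J\,2^dn\,(3n+1)\,5^{cB^d}\le n^3e^{cB^d}$.

\paragraph{Induction.}
Let $h$ satisfy the hypotheses. Let $A\ge2$ be a constant to be chosen; the
constants $c$ and $c_1$ below do not depend on $A$ or $B$. Starting from $h_0=h$, we
construct $u_\chi\in X_\chi$ for each cutoff of level $j$ and set
$h_{j+1}=h_j-\sum_\chi u_\chi$. We show that
\begin{gather}
 \max_\chi|u_\chi|_*\le A^{j+1},\qquad
 \Big(\sum_\chi\|Du_\chi\|_p^p\Big)^{1/p}\le A^{j+1}C_n,\label{eq:ind1}\\
 \|Dh_{j+1}\|_p\le A^{j+1}C_n,\qquad \Pi_{j+1}h_{j+1}=0.\label{eq:ind2}
\end{gather}
Suppose this has been done at all levels below $j$. For $\chi$ of level $j$, put
$x_\chi=\chi h_j\in X_\chi$.

We first bound the roughness of these pieces. If $j\ge1$, then $\Pi_jh_j=0$, and
Lemma~\ref{lem:poly}(b) gives $\|h_j\|_p\le c\ell_j^{k+1}\|Dh_j\|_p$. By
Lemma~\ref{lem:poly}(c),
\[
 \Big(\sum_\chi\|Dx_\chi\|_p^p\Big)^{1/p}\le c\|Dh_j\|_p\le cA^jC_n.
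\]
The same bound is trivial for $j=0$.

Next we check that the pieces pass the tests. The box $Q_\chi$ meets at most $4^d$
cutoff boxes of each earlier level. Since $|\cdot|_*$ is a monotone seminorm,
\eqref{eq:ind1} gives
\[
 |\chi(h-h_j)|_*\le4^d\sum_{s=1}^{j}A^s\le2\cdot4^dA^j .
\]
Now $x_\chi=\chi h-\chi(h-h_j)$, and
$|\ip t{\chi h/\nu}|=|\ip{\chi t}{h/\nu}|\le1$ for every $t\in\cT_{\chi,R}$. Also
$\|\chi h/\rho\|_\infty\le1$. Hence, with $T=c_1A^j$ for a suitable $c_1$,
\begin{equation}\label{eq:three}
 \max_{R\in\mathcal G}\max_{t\in\cT_{\chi,R}}|\ip t{x_\chi/\nu}|\le T,\qquad
 \|x_\chi/\rho\|_\infty\le T,\qquad
 \Big(\sum_\chi\|Dx_\chi\|_p^p\Big)^{1/p}\le TC_n .
\end{equation}

Let $R_\chi$ be the least $R\in\mathcal G$ with $R\ge\|Dx_\chi\|_p/T$. It exists
because $C_n\le2^n$, and it satisfies $R_\chi\le2\|Dx_\chi\|_p/T+4^{-n}$.
Lemma~\ref{lem:dual} and \eqref{eq:three} provide $u_\chi\in X_\chi$ with
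\[
 \Pi_{j+1}u_\chi=\Pi_{j+1}x_\chi,\qquad |u_\chi|_*\le6T,\qquad
 \|Du_\chi\|_p\le6TR_\chi\le12\|Dx_\chi\|_p+6T4^{-n}.
\]
There are at most $2^dn$ cutoffs, and $n4^{-n}\le2^{-n}\le C_n$. Therefore
$(\sum_\chi\|Du_\chi\|_p^p)^{1/p}\le cTC_n$. Each row of $D$ meets at most
$2^d(k+2)$ of the boxes $Q_\chi$, so also $\|Dh_{j+1}\|_p\le cTC_n$. Finally,
$h_{j+1}=\sum_\chi(x_\chi-u_\chi)$ is annihilated by $\Pi_{j+1}$. Taking $A$ large
enough in terms of $c$ and $c_1$ proves \eqref{eq:ind1} and \eqref{eq:ind2}.

\paragraph{Conclusion.}
We have $h_J=\Pi_Jh_J=0$, so $h$ is the sum of all the $u_\chi$. Group them by level
and by the index $z$ modulo $2$. There are at most $2^dJ$ groups, and the boxes
within a group are disjoint. By \eqref{eq:ind1}, the sum of each group lies in
$A^J\cH(C_n)$. \qed

\subsection{Upper bounds in Theorem~\ref{thm:main}}\label{app:main}

Let $\beta\in\cB(C_n)$ be the true mean and let $t\in\cT$. At every observed site,
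$|\bar t_i|/\nu_i\le(\nu_i\wedge\rho_i)/\nu_i^2$. By (U) and independence,
$E\exp\{\pm\ip{\bar t}{(y-\beta)/\nu}\}\le e^{1/2}$. A union bound gives
\begin{equation}\label{eq:tail}
 P\{Z(\beta)>z\}\le4|\cT|e^{-z}.
\end{equation}

Take any $\beta'\in\cB(C_n)$ and put $h=\beta'-\beta$. At an observed site with
$\bar t_i\ne t_i$ we have $|h_i|\le2\rho_i<2|t_i|\nu_i$. Consequently
$|\ip{t-\bar t}{h/\nu}|\le2\|t\|_2^2\le2$, and
\[
 \max_{t\in\cT}|\ip t{h/\nu}|\le T:=Z(\beta)+Z(\beta')+2 .
\]
Also $\|Dh\|_p\le2C_n$ and $\|h/\rho\|_\infty\le2$. Theorem~\ref{thm:dec} therefore
applies to $h/T$. For every monotone seminorm, the triangle inequality yields
\begin{equation}\label{eq:det}
 \|\beta'-\beta\|\le2^dJc^J\,\{Z(\beta)+Z(\beta')+2\}\,\omega(C_n).
\end{equation}

For (a), take $\beta'=\tilde\beta$. Then $Z(\tilde\beta)\le Z(\beta)$, and
\eqref{eq:tail} gives $(EZ(\beta)^2)^{1/2}\le c(B^d+\log n)$.

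For (b), \eqref{eq:tail} shows that $\beta$ is feasible in \eqref{eq:ms} with
probability at least $1-1/n$. On that event $\|D\hat\beta\|_p\le\|D\beta\|_p$, so
$\hat\beta\in\cB(C_n)$. Both values of $Z$ in \eqref{eq:det} are then at most
$c(B^d+\log n)$.

In both cases the factor multiplying $\omega(C_n)$ is at most $c^J(B^d+\log n)$.
For the default $B$ we have $J\le c\sqrt{\log n}$. For the choice in (c) we have
$J\le c\log n/\log\log n$ and $B^d\le c\log n$. The stated bounds follow. \qed

\subsection{Proof of Corollary~\ref{cor:pois}}

Draw $x_i'\sim\mathrm{Binomial}(x_i,1/2)$ and let $x_i''=x_i-x_i'$. These are
independent Poisson variables with mean $a_i\beta_i^*/2$. Put $y_i=2x_i''/a_i$. Since
$e^s-1-s\le s^2$ for $|s|\le1$,
\[
 Ee^{s(y_i-\beta_i^*)}\le\exp(2s^2\beta_i^*/a_i)\qquad\text{for }|s|\le a_i/2.
\]
So the inequality in (U) holds at $\beta^*$, with $\rho=\infty$, for any
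$\nu\ge2\nu^*$. The upper bound in Theorem~\ref{thm:main}(b) uses (U) only at the
true mean.

Let $\hat\nu_i=c(x_i'+\log n)^{1/2}/a_i$. By the Poisson Chernoff bounds, with
probability at least $1-1/n$ we have $x_i'+\log n\asymp a_i\beta_i^*+\log n$ for all
$i$. Then $2\nu^*\le\hat\nu\le c\sqrt{\log n}\,\nu^*$. Condition on $x'$ and apply
\eqref{eq:ms} to $y$ with the profile $\hat\nu$, $\beta^0=0$ and $\rho=\infty$.
Rescaling the bumps shows that the bump width for $\hat\nu$ is at most
$c\sqrt{\log n}\,\omega^*$. This proves the upper bound.

For the lower bound, apply Appendix~\ref{app:low} to $x_i/a_i$ with
$\beta^0=\beta^*$, $\nu=\nu^*$ and $\rho=\nu^*/2$. Condition (L) holds because
$\nu_i^*\le\beta_i^*$ and $V_i(b)=b/a_i$. This choice of $\rho$ reduces the bump width
by at most a factor two. \qed

\subsection{Upper bound in Theorem~\ref{thm:mle}}\label{app:mle}

Let $\theta\in\Theta(C_n)$ be the truth. Put $h=\hat\theta-\theta$, $x=\sqrt w\,h$ and
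$\xi=(y-\psi'(\theta))/\sqrt w$. The function $\Lambda_i(s)=\log Ee^{s\xi_i}$ equals
the KL divergence from $\theta_i$ to $\theta_i+s/\sqrt{w_i}$. Near-optimality of
$\hat\theta$ gives
\begin{equation}\label{eq:basic}
 \sum_i\{\Lambda_i(x_i)-\xi_ix_i\}\le1+\lambda\|D\theta\|_1-\lambda\|D\hat\theta\|_1 .
\end{equation}
By \eqref{eq:reg}, $1/2\le\Lambda_i''\le2$ on $[-\delta,\delta]$. This has two
consequences. First, for each fixed vector $t$,
\begin{equation}\label{eq:lin}
 P\{|\ip t\xi|>c\|t\|_2\log n\}\le n^{-3}.
\end{equation}
Second, convexity gives $\Lambda_i(s)\ge|s|(|s|\wedge\delta)/4$, and hence
\begin{equation}\label{eq:young}
 as\le\Lambda_i(s)/2+2a^2\qquad\text{for }|a|\le\delta/8\text{ and all }s.
\end{equation}
Chernoff's bound, applied to each tail, also gives
\begin{equation}\label{eq:sat}
 P\big[\sup_s\{s\xi_i-\Lambda_i(s)\}>3\log n\big]\le2n^{-3}.
\end{equation}

\paragraph{A partition.}
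Let $\mathcal S$ consist of the cells counted in $m(\tau)$ and all their ancestors.
Splitting exactly the non-singleton cells of $\mathcal S$ gives a partition
$\mathcal P$ of the lattice with $|\mathcal P|\le c\,m(\tau)\log n$. The vector
\begin{equation}\label{eq:pw}
 h-\sum_{Q\notin\mathcal S}\sum_{v\in\mathcal V_Q}\ip vh\,v
\end{equation}
is a polynomial on each member of $\mathcal P$.

\paragraph{Removing high leverage.}
On each member of $\mathcal P$, form the matrix whose $i$th row is $\sqrt{w_i}$ times
the vector of monomials evaluated at $i$. Repeatedly delete a row whose leverage,
among the remaining rows, exceeds $\varepsilon=1/(c\log^2n)$.

At most $cL/\varepsilon$ rows are deleted. To see this, consider a stretch of
deletions during which the rank equals $s$, and fix $s$ independent columns at its
start. Each deletion multiplies their Gram determinant by one minus the leverage,
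which is positive unless the rank drops. The monomials are integers of size at most
$n^k$. By the Cauchy--Binet formula, a positive Gram determinant thus lies between
$(\min_iw_i)^s$ and $(cn^{2k+1}\max_iw_i)^s$. The stretch therefore has length at most
$cL/\varepsilon$, and the rank drops at most $(k+1)^d$ times.

Let $O$ be the set of all deleted sites. It is nonrandom, and $|O|\le cL^4m(\tau)$.
Let $\Pi$ be the orthogonal projection onto the span of the vectors
$\sqrt w\,P\,\mathbf 1_{Q\setminus O}$, for $Q\in\mathcal P$ and polynomials $P$. Then
$\Pi_{ii}\le\varepsilon$ and $\operatorname{tr}\Pi\le c|\mathcal P|$. Put
$\xi^\circ=\xi\mathbf 1_{O^c}$.

\paragraph{The noise term.}
By \eqref{eq:lin} and \eqref{eq:sat}, the following bounds hold together with
probability at least $1-1/n$, for all $i$, $Q$ and $v\in\mathcal V_Q$:
\begin{gather*}
 |(\Pi\xi^\circ)_i|\le c\sqrt{\Pi_{ii}}\log n,\qquad
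 \xi_ix_i-\Lambda_i(x_i)\le3\log n,\\
 |\ip{(I-\Pi)\xi^\circ}{\sqrt w\,v}|\le c\sqrt{w(Q)/|Q|}\,\log n .
\end{gather*}
Choose the constant in $\varepsilon$ so that $\|\Pi\xi^\circ\|_\infty\le\delta/8$. Since
$\Pi\xi^\circ$ vanishes on $O$, \eqref{eq:young} gives
\[
 \ip{\Pi\xi^\circ}{x}\le\tfrac12\sum_{i\notin O}\Lambda_i(x_i)+c|\mathcal P|\log^2n .
\]
The vector $(I-\Pi)\xi^\circ$ also vanishes on $O$, so it is orthogonal to $\sqrt w$
times \eqref{eq:pw}. By \eqref{eq:basis} and the definition of $\mathcal S$,
\[
 \ip{(I-\Pi)\xi^\circ}{x}\le
 c\log n\sum_{Q\notin\mathcal S}\sqrt{w(Q)}\,|Q|^{\alpha-1}\|Dh\|_{1,Q}
 \le\lambda\|Dh\|_1 .
\]
Substituting into \eqref{eq:basic},
\[
 \tfrac12\sum_{i\notin O}\Lambda_i(x_i)\le
 1+3|O|\log n+c|\mathcal P|\log^2n+2\lambda C_n\le cL^5\cR .
\]
The squared Hellinger distance at site $i$ is at most $2\wedge\Lambda_i(x_i)$. Hence
$\mathrm H^2(\theta,\hat\theta)\le2|O|+cL^5\cR$ on our event. Its complement
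contributes at most $2\le2\cR$ to the expectation. \qed

\subsection{Upper bound in Theorem~\ref{thm:power}}\label{app:power}

Let $\beta\in\mathcal M$, $\epsilon=y-\beta$ and $\sigma_i=K(1+|\beta_i|)^{\gamma/2}$.
Write $\sigma_Q^2$ for the average of $\sigma_i^2$ over $Q$, and $\bar\sigma^2$ for its
average over the lattice. By Bernstein's inequality and \eqref{eq:basis}, with
probability at least $1-n^{-2}$ we have $|\ip v\epsilon|\le c\sigma_Q\log n$ for all
$Q$ and $v\in\mathcal V_Q$, and $|\ip v\epsilon|\le c\bar\sigma\log n$ for
$v\in\mathcal V_0$.

Put $\tau=\lambda/(c\log^2n)$ and
$\mathcal S=\{Q:\sigma_Q|Q|^{\alpha-1/2}>\tau\}$. Expand $\ip\epsilon h$ in the
multiscale basis. Use Cauchy--Schwarz on $\mathcal V_0$ and the cells of $\mathcal S$,
and use \eqref{eq:basis} on the other cells. This gives, for all $h$,
\[
 \ip\epsilon h\le A\|h\|_2+\lambda\|Dh\|_1,\qquad
 A^2=c\log^2n\,\Big(\bar\sigma^2+\sum_{Q\in\mathcal S}\sigma_Q^2\Big).
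\]
The error $h$ of \eqref{eq:mtf} satisfies
$\frac12\|h\|_2^2\le\ip\epsilon h+\lambda\|D\beta\|_1-\lambda\|D(\beta+h)\|_1$.
Therefore $\|h\|_2^2\le4A^2+8\lambda n^{1-\alpha}$. Off the event, the same bound holds
with $\|\epsilon\|_2$ in place of $A$, and Cauchy--Schwarz bounds the resulting
contribution of $\|\epsilon\|_2^2$ by $c\bar\sigma^2$. Thus
\begin{equation}\label{eq:mse}
 \frac1nE\|h\|_2^2\le\frac{c\log^2n}{n}\Big(\bar\sigma^2+\sum_{Q\in\mathcal S}\sigma_Q^2\Big)
 +8n^{-r}\log^4n .
\end{equation}

It remains to bound the sum. By \eqref{eq:basis}, the component of $\beta$ in the span
of $\mathcal V_Q$ has maximum norm at most $c|Q|^{\alpha-1}\|D\beta\|_{1,Q}$. Its global
polynomial component is bounded by $c\|\beta\|_1/n\le c$. Summing the components,
\begin{equation}\label{eq:sob}
 \|\beta\|_{1/(1-\alpha)}\le cn^{1-\alpha}\log n\quad(\alpha<1),\qquad
 \|\beta\|_\infty\le c\log n\quad(\alpha\ge1).
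\end{equation}
Let $\tau_0=n^{\alpha-r}$, so that $1\le\tau_0\le\tau$. If $\alpha>1/2$, put
$m_*=\tau_0^{2/(2\alpha-1)}$. The inequality $r\le2\alpha/(2\alpha+1)$ is then
equivalent to $m_*\ge n^r$.

Suppose $\zeta=0$. Then $\sigma_i\le c\log n$ for all $i$, so every $Q\in\mathcal S$ has
$|Q|^{\alpha-1/2}>\tau_0$. This is impossible if $\alpha\le1/2$, and it forces
$|Q|>m_*$ otherwise. Each generation thus contains at most $n^{1-r}$ cells of
$\mathcal S$, and \eqref{eq:mse} proves the claim.

Suppose $0<\zeta<1$, and put $a=2/\zeta-2$. By \eqref{eq:sob},
$\sum_i\sigma_i^{2/\zeta}\le n\log^cn$. Jensen's inequality then gives
$\bar\sigma^2\le\log^cn$. It also shows that, over a generation with cell sizes
$\asymp m$, both $\sum_Q\sigma_Q^2$ and $\sum_Q\sigma_Q^{2+a}$ are at most
$(n/m)\log^cn$. By Markov's inequality, that generation contributes at most
\[
 \frac1m\min\big\{1,(\tau_0m^{1/2-\alpha})^{-a}\big\}\log^cn
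\]
to $n^{-1}\sum_{\mathcal S}\sigma_Q^2$. If $\alpha\le1/2$, this expression is largest
at $m=1$. If $\alpha>1/2$, it is a power of $m$ on $[1,m_*]$ and decreases afterwards.
In either case it is at most $(\tau_0^{-a}\vee n^{-r})\log^cn$. Finally,
$\tau_0^{-a}\le n^{-r}$ because $r\le\alpha a/(1+a)=2\alpha(1-\zeta)/(2-\zeta)$. \qed

\section{Proofs for lower bounds}

\subsection{Lower bounds in Theorem~\ref{thm:main}}\label{app:low}

This argument uses only (L) and $C_n\ge2\|D\beta^0\|_p$. Let $u=\sum_ju_j\in\cH(C_n)$
and $a=1/\{2(k+2)\sqrt K\}$. For independent uniform signs $\eta_j$, put
$\beta^\eta=\beta^0+a\sum_j\eta_ju_j$.

Each row of $D$ meets at most $k+2$ of the supports, so
$\|D\sum_j\eta_ju_j\|_p\le(k+2)C_n$. Also $|u(i)|\le\nu_i\wedge\rho_i$ at every site.
Hence $\beta^\eta\in\cB(C_n)$. By (L), changing one sign changes the law of the data by
at most $4Ka^2\le1/4$ in KL divergence, and thus by at most $1/2$ in total variation.

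For an estimator $\check\beta$, let $e_i=|\check\beta_i-\beta_i^\eta|\wedge2a|u(i)|$. Fix
a site $i$ in the support of $u_j$, and fix all signs except $\eta_j$. For any value of
the data, the two possible values of $e_i$ sum to at least $2a|u(i)|$. Integrate against
the minimum of the two densities and average over the signs. This gives
$Ee_i\ge a|u(i)|/2$. By Jensen's inequality and monotonicity,
\[
 E\|\check\beta-\beta^\eta\|\ge E\|e\|\ge\|Ee\|\ge a\|u\|/2 .
\]
Since $\|e\|\le2a\|u\|$, we also obtain $P\{\|e\|\ge a\|u\|/4\}\ge1/8$. Taking the
supremum over $u$ proves the lower bound in (a). Taking $\|u\|\ge\omega(C_n)/2$ proves
the one in (b). \qed

\medskip
Below, $\phi_Q$ denotes a standard bump for a box $Q$ with comparable sides. It takes
values in $[0,1]$, equals one on $Q$, vanishes outside the concentric box with tripled
sides, and satisfies $\|D\phi_Q\|_1\le c|Q|^{1-\alpha}$. It is obtained by sampling a
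rescaled smooth function.

\subsection{Lower bound in Theorem~\ref{thm:mle}}\label{app:lowmle}

Suppose $\cR>4$ and put $\tau'=\cR/(2C_n)$. By the definition of $\cR$ we have
$m(\tau')\ge\cR/2$, so at least $\cR/4$ cells are counted in $m(\tau')$. Some generation
contains a fraction $1/(c\log n)$ of them. From it we can choose $M$ cells whose tripled
boxes are disjoint, with $\cR/(c\log n)\le M\le\cR$. For these cells let
$u_Q=\phi_Q/\|\sqrt w\,\phi_Q\|_2$. Then
\[
 \sum_Q\|Du_Q\|_1\le\sum_Q\frac{c|Q|^{1-\alpha}}{\sqrt{w(Q)}}\le\frac{cM}{\tau'}\le cC_n .
\]
If $\cR\le4$, take instead $M=1$ and the constant vector $u$ with $\|\sqrt w\,u\|_2=1$.

For a small constant $a>0$, every $\theta^0+a\sum_Q\pm u_Q$ lies in $\Theta(C_n)$. By
\eqref{eq:reg}, vertices differing in one sign have KL divergence at most $4a^2$. The
Hellinger affinity between parameters $s,s'$ is
$\exp[\psi(\frac{s+s'}2)-\frac12\{\psi(s)+\psi(s')\}]$, so \eqref{eq:reg} also shows that
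such vertices have $\mathrm H^2\ge a^2/c$. The loss is a sum of squared metrics over the
sites. Assouad's lemma therefore gives a risk of at least $M/c$. \qed

\subsection{Lower bound in Theorem~\ref{thm:power}}\label{app:lowpower}

We use centers with $\beta^0\ge2$, $\|\beta^0\|_1\le3n$ and
$\|D\beta^0\|_1\le n^{1-\alpha}/2$. Set $\nu_i=\rho_i=(\beta_i^0)^{\gamma/2}/2$ and $p=1$.
Since $\rho_i\le\beta_i^0/2$, we have $\cB(n^{1-\alpha})\subset\mathcal M$, and
\eqref{eq:power} implies (L). By Appendix~\ref{app:low}, the minimax MSE is at least
$\|u\|_2^2/(cn)$ for every $u\in\cH(n^{1-\alpha})$.

First take $\beta^0\equiv2$. Choose $\asymp n/m$ cubes of volume
$m\asymp n^{2\alpha/(2\alpha+1)}$ with disjoint tripled boxes, and use the bumps
$\phi_Q/(c\sqrt m)$. Their total roughness is a small multiple of
$nm^{-\alpha-1/2}\asymp n^{1-\alpha}$. This gives the lower bound
$n^{-2\alpha/(2\alpha+1)}/c$, which is all that is needed when $\alpha\ge1$.

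For $\alpha<1$, choose one cube $Q$ of volume $m\asymp n^{1-2\alpha/(2-\zeta)}$. The
exponent is nonnegative because $\gamma\le2$. Put
\[
 \beta^0=2+c^{-1}(n/m)^{1-\alpha}\phi_Q .
\]
This center meets the three requirements, and $\nu_i\asymp(n/m)^{\zeta/2}$ on $Q$. At each
$i\in Q$, place a single-site bump of height $\nu_i/c$. The total roughness is a small
multiple of $m(n/m)^{\zeta/2}\asymp n^{1-\alpha}$, and
\[
 \|u\|_2^2/n\asymp(m/n)^{1-\zeta}\asymp n^{-2\alpha(1-\zeta)/(2-\zeta)} .
\]
This gives the second exponent when $\zeta<1$, and a bound of at least $1/c$ when
$\zeta\ge1$. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}

The argument of Appendix~\ref{app:power} with $\gamma=0$ uses neither the bound on
$\|\beta\|_1$ nor equality of the variances. It gives the upper bound in (b). It also gives
the one in (a), on applying it to sites $2,\dots,n$ and estimating $\beta_1$ by $y_2$.

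For the lower bound in (a), the minimizer of \eqref{eq:mtf} has the same average as $y$.
Its MSE is therefore at least the variance of that average, which exceeds $1$.

For (b), let $\check\beta$ be the minimizer and put $H=n^{1/6}/8$. The optimality
conditions give $y_i-\check\beta_i=\lambda\nu_i^2(D^\top z)_i$, where $z$ is a subgradient
of $\|\cdot\|_1$ at $D\check\beta$. In particular $|(D^\top z)_i|\le4$. If $\lambda\le H$,
then $|y_i-\check\beta_i|\le\nu_i/2$ on the right half, so the MSE is at least
$n^{-1/3}/c$.

If $\lambda>H$, let $\beta$ equal $H$ at $\lfloor\sqrt n/(4H)\rfloor$ interior sites of the
left half with disjoint neighborhoods, and zero elsewhere. Then $\|D\beta\|_1\le\sqrt n$.
Consider one such site $i$. If some neighbor has a fitted value of at least
$\check\beta_i$, one of the two errors is at least $H/2$. Otherwise
$\check\beta_i=y_i-4\lambda$, and the error exceeds $4H$ whenever $y_i\le\beta_i$. Each
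spike thus contributes at least $H^2/8$ to the expected squared error, and the MSE is at
least $H\sqrt n/(cn)\asymp n^{-1/3}$. \qed

\end{document}
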